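\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bGa}{\mathbf{\Gamma}}
\newcommand{\bLa}{\mathbf{\Lambda}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
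\newcommand{\Gnp}{G_{n,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTh}{\widetilde{\Theta}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Erd\H{o}s--Simonovits decomposition theorem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an arbitrary graph with chromatic number $r+1\ge 3$. We determine by how much the largest $H$-free subgraph of the random graph $\Gnp$ exceeds a maximum $r$-cut. For all $n^{-1/m_2(H)}\le p=1-\Omega(1)$, the difference is given by a deterministic extremal function, up to a constant factor and a polylogarithmic change in $p$. This is a sparse random counterpart of the decomposition theorem of Erd\H{o}s and Simonovits, and it identifies the error term in the random Tur\'an theorem of Conlon--Gowers and Schacht.

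We then evaluate this function in several cases. For example, when $H$ is the octahedron, the difference is $n^{2/3}p^{-8/3}+n^{3/2}p^{1/2}$, up to polylogarithmic factors. Our main tool is a general inequality that transfers bounds on the probability of any decreasing property from fixed cuts to all nearly-maximum cuts of $\Gnp$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a graph with chromatic number $r+1\ge 3$. Given a graph $G$, write $\ex(G,H)$ for the largest number of edges in an $H$-free subgraph of $G$ and $b_r(G)$ for the size of a maximum $r$-cut of $G$. Since $r$-partite graphs are $H$-free, the \emph{excess}
\[
  \exc_H(G)\coloneqq \ex(G,H)-b_r(G)
\]
is nonnegative. Three classical theorems describe the excess of the complete graph. The Erd\H{o}s--Stone--Simonovits theorem~\cite{ErdSim66} says that it is $o(n^2)$. Simonovits~\cite{Sim68} proved that it vanishes for large $n$ if $H$ is \emph{edge-critical}, that is, if deleting some edge makes $H$ $r$-partite. The third theorem, due to Erd\H{o}s and Simonovits (see~\cite{FurSim13,Sim68}), estimates the excess for every $H$. The \emph{decomposition family} $\cM$ of $H$ consists of the graphs $H[U]$, with isolated vertices removed, such that $\chi(H-U)\le r-1$. The \emph{decomposition theorem} states that
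\begin{equation}\label{eq:classical}
  \Omega\big(\ex(n,\cM)\big)\le \exc_H(K_n)\le O\big(\ex(n,\cM)+n\big).
\end{equation}

The excess of the binomial random graph was first studied by Babai, Simonovits, and Spencer~\cite{BSS90}, whose results concern constant $p$ and include bounds for general $H$. The first two of the above theorems have since been extended to sparse random graphs. Let
\[
  m_2(H)\coloneqq\max\left\{\frac{e_J-1}{v_J-2}: J\subseteq H,\ e_J\ge 2\right\}.
\]
If $1/n\ll p\ll n^{-1/m_2(H)}$, then with high probability (whp) the excess of $\Gnp$ is $\Theta(n^2p)$. Conlon and Gowers~\cite{ConGow16} and Schacht~\cite{Sch16} proved that it is $o(n^2p)$ when $p\gg n^{-1/m_2(H)}$; see~\cite{ConGow16,Sam14} for the corresponding stability theorem. For edge-critical, strictly $2$-balanced $H$, a line of work begun by Brightwell, Panagiotou, and Steger~\cite{BPS12} and DeMarco and Kahn~\cite{DKMantel,DKTuran} was completed by Hoshen and Samotij~\cite{HS} and Hoshen, Samotij, and Zhukovskii~\cite{HSZ}, who located the sharp threshold above which all largest $H$-free subgraphs are $r$-partite.

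In this paper, we extend the third theorem. It is not enough to replace $\ex(n,\cM)$ by $\ex(\Gnp,\cM)$ in~\eqref{eq:classical}, for two reasons. In a sparse graph, a member of $\cM$ that lies in one part of a cut need not extend to a copy of $H$. Moreover, even if it does, it may pay to destroy the extensions by deleting edges of the cut. The following definition accounts for both effects.

Let $T$ be the complete $r$-partite graph with parts $W_1,\dotsc,W_r$ of size $n$ each. For a graph $\Gamma$ on $W_1$, put $\Gamma^+\coloneqq\Gamma\cup T$. We identify graphs with their edge sets. A \emph{cover} of a graph $\Lambda$ is a family $\cA$ of graphs, each with at least two edges, such that every copy of $H$ in $\Lambda$ contains a member of $\cA$. For $q>0$, the \emph{$q$-weight} of $\cA$ is $\sum_{A\in\cA}q^{|A|}$, and $\tau_q(\Lambda)$ denotes the smallest $q$-weight of a cover of $\Lambda$. We call $\Gamma$ \emph{$q$-admissible} if $\tau_q(\Gamma^+)\le q|\Gamma|$ and define
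\[
  \sigma_H(n,q)\coloneqq\max\big\{|\Gamma| : \Gamma \text{ is a $q$-admissible graph on } W_1\big\}.
\]
The graphs $\Gamma$ with $\tau_q(\Gamma^+)=0$ are exactly the $\cM$-free graphs. Admissibility asks only that, in a $q$-random subgraph of $\Gamma^+$, the expected cost of the deletion method be at most the expected gain from $\Gamma$. Our main result says that this construction is essentially optimal for every $H$.

\begin{thm}\label{thm:main}
For every graph $H$ with $\chi(H)=r+1\ge3$, there is a constant $C$ such that the following holds with $L\coloneqq(\log n)^C$. If $n^{-1/m_2(H)}\le p=1-\Omega(1)$, then whp $\bG\sim\Gnp$ satisfies
\[
  \frac{p}{C}\cdot\sigma_H(n,Cp)\;\le\;\ex(\bG,H)-b_r(\bG)\;\le\; Cp\cdot\sigma_H(n,p/L).
\]
Moreover, whp, for all $0\le t\le n^2p/L$, every $H$-free subgraph of $\bG$ with at least $b_r(\bG)-t$ edges can be made $r$-partite by deleting at most $\max\{t,\,Cp\cdot\sigma_H(n,p/L)\}$ edges.
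\end{thm}

Since whp $b_r(\Gnp)=(1-1/r)\binom n2p+\Theta(n\sqrt{np})$, see~\cite{CMS06}, the theorem also describes the second-order term of $\ex(\Gnp,H)$.

Some logarithmic factor is necessary. Indeed, $\sigma_{K_3}(n,q)=0$ for all $q>n^{-1/2}$, whereas the proof of \cite[Theorem~1.5]{HSZ} shows that $\exc_{K_3}(\Gnp)$ stays positive until $p$ has order $\sqrt{\log n/n}$. We do not determine the best power of the logarithm. Note, however, that $\sigma_H(n,q)$ is nonincreasing in $q$ and that it lies between $1$ and $n^2$ when $H$ is not edge-critical. For such $H$ and each $n$, the two bounds at $p=n^{-x}$ are thus within a factor of $(\log n)^{O(1/\eps)}$ for all $x$ outside a set of measure $\eps$.

\subsection{Explicit estimates}

Like~\eqref{eq:classical}, Theorem~\ref{thm:main} reduces a nonbipartite extremal problem to a degenerate one. One cannot expect a closed formula for all $H$, as this would solve the Tur\'an problem for bipartite graphs. We evaluate the excess in three settings. The symbols $\tO$ and $\tTh$ hide powers of $\log n$.

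We begin with complete multipartite graphs. For $\bt=(t_0,\dotsc,t_r)$, let $v(\bt)$ and $e(\bt)$ be the numbers of vertices and edges of $K_{t_0,\dotsc,t_r}$.

\begin{thm}\label{thm:multipartite}
Let $H=K_{a_0,\dotsc,a_r}$, where $r\ge2$, $1\le a_0\le\dotsb\le a_r$, and $a_1\ge2$, and let
\[
  \rho(n,p)\coloneqq\max\Big\{\big(n^{v(\bt)-2}p^{e(\bt)-1}\big)^{-1/(t_0t_1-1)} : 0\le t_i\le a_i \text{ for all $i$ and } t_0t_1\ge2\Big\}.
\]
If $n^{-1/m_2(H)}\le p=1-\Omega(1)$, then whp
\[
  \Omega\big(\rho(n,p)\big)\le\frac{\exc_H(\Gnp)}{n^2p}\le\tO\big(\rho(n,p)+(np)^{-1/a_0}\big).
\]
If $\ex(n,K_{a_0,a_1})=\Omega(n^{2-1/a_0})$, then the upper bound is tight up to a polylogarithmic factor.
\end{thm}

The last hypothesis holds whenever $a_1>(a_0-1)!$, see~\cite{ARS99}, and in particular whenever $a_0\le3$. For the octahedron and all $n^{-4/11}\le p=1-\Omega(1)$, we obtain
\begin{equation}\label{eq:octahedron}
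  \exc_{K_{2,2,2}}(\Gnp)=\tTh\big(n^{2/3}p^{-8/3}+n^{3/2}p^{1/2}\big).
\end{equation}
Thus the excess decreases with $p$ until $p\approx n^{-5/19}$ and increases afterwards.

The next result gives the rate at which the error in the theorem of Conlon--Gowers and Schacht decays above the threshold. Recall that $H$ is \emph{strictly $2$-balanced} if the maximum defining $m_2(H)$ is attained only by $J=H$. A bipartite graph $M$ is \emph{Sidorenko} if its homomorphism density in every graph is at least the $e_M$-th power of the edge density. Forests, even cycles, and complete bipartite graphs are Sidorenko~\cite{Sid93}.

\begin{thm}\label{thm:threshold}
Suppose that $H$ is nonbipartite, strictly $2$-balanced, and not edge-critical. Let $\kappa$ be the least number of edges in a bipartite member of $\cM$ and suppose that some bipartite member with $\kappa$ edges is Sidorenko. There is a $c>0$ such that, if $n^{-1/m_2(H)}\le p\le n^{-1/m_2(H)+c}$, then whp
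\[
  \exc_H(\Gnp)=\tTh\Big(n^2p\cdot\big(n^{v_H-2}p^{e_H-1}\big)^{-1/(\kappa-1)}\Big).
\]
\end{thm}

At the other end of the range of densities, we classify all graphs. Call $I\subseteq V(H)$ a \emph{deletion set} if $\chi(H-I)\le r$, and call it \emph{scattered} if its vertices are at pairwise distance at least three. We say that $H$ is \emph{vertex-critical} if it has a deletion set of size one.

\begin{thm}\label{thm:dense}
For every nonbipartite $H$ that is not edge-critical, there is a $c>0$ such that the following hold whp when $n^{-c}\le p=1-\Omega(1)$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:cyclic} If no member of $\cM$ is a forest, then $\exc_H(\Gnp)=\tTh\big(\Ex[\ex(\Gnp,\cM)]\big)$.
\item\label{it:scattered} If some member of $\cM$ is a matching and $H$ has a scattered deletion set, then $\exc_H(\Gnp)$ is $\tTh(1)$ when $H$ is vertex-critical and $\Theta(np)$ when it is not.
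\item\label{it:linear} In all other cases, $\exc_H(\Gnp)=\tTh(n)$.
\end{enumerate}
\end{thm}

The Petersen graph is an instructive example. Its decomposition family contains a matching, so $\ex(\Gnp,\cM)=O(np)$. However, it has diameter two and is not vertex-critical, so it falls under~\ref{it:linear} and the excess is $\tTh(n)$. Just above the threshold $n^{-4/7}$, Theorem~\ref{thm:threshold} applies with $\kappa=3$ and gives $\tTh(n^{-2}p^{-6})$.

\subsection{From fixed cuts to large cuts}

A largest $H$-free subgraph comes with a cut that is large but need not be maximum, and that depends on the random graph. When the excess is $o(n)$, we cannot afford a union bound over all cuts. We replace it with the following inequality, which may be of independent interest.

A \emph{partial cut} is an $r$-tuple $\cP=(P_1,\dotsc,P_r)$ of pairwise-disjoint subsets of $[n]$. It is a \emph{cut} if these sets cover $[n]$. We write $\cP\preceq\cQ$ if $P_i\subseteq Q_i$ for all $i$, and $\ext(\cP)$ for the set of pairs that meet two different parts of $\cP$. The \emph{deficit} of a cut $\Pi$ in $G$ is $b_r(G)-|G\cap\ext(\Pi)|$.

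\begin{thm}\label{thm:transference}
For all $r\ge2$ and $\alpha,\delta\in(0,1/3]$, there is a $\beta>0$ such that the following holds for all large $n$. Let $\bG\sim\Gnp$, where $(\log n)^2/n\le p\le1-\delta$, let $\cE$ be a decreasing family of subgraphs of $K_n$, and let $\cU$ be a partial cut. Suppose that $\xi\ge0$ and
\[
  \Pr\big(\bG\cap\ext(\cP)\in\cE\big)\le\xi
\]
for every partial cut $\cP\succeq\cU$ whose parts have at least $(1-\alpha)n/r$ vertices each. Then, for every integer $d\ge0$, the probability that $\bG\cap\ext(\Pi)\in\cE$ for some cut $\Pi\succeq\cU$ with deficit at most $d$ does not exceed
\[
  n^{(r+2)(d+1)}\cdot\big(\xi+e^{-\beta n^2p}\big).
\]
\end{thm}

Hoshen, Samotij, and Zhukovskii~\cite{HSZ} proved that whp all cuts with deficit $d\ll\sqrt{np}$ agree on almost all vertices, and that this fails for $d\gg\sqrt{np}$. Theorem~\ref{thm:transference} remains useful for deficits up to order $n^2p/\log n$.

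\subsection{Relation to previous works}

Rigidity, cores, and the use of Harris's inequality in Lemma~\ref{lem:rigid} are due to DeMarco and Kahn~\cite{DKTuran}. They, and later Hoshen and Samotij~\cite{HS}, handled cuts with positive deficit, for the events arising in the edge-critical problem, by multi-step switching algorithms. Our proof of Theorem~\ref{thm:transference} uses a single switching, close to the edge-addition arguments of~\cite{BPS12,HSZ}, and an induction over families of cuts. The division into low-degree and high-degree cases also follows~\cite{DKTuran,HS}.

Weights of covers come from the theory of thresholds~\cite{Tal10}. Campos and Samotij~\cite{CamSam} used covers without singletons to describe hypergraph containers~\cite{BMS15,SaxTho15}, and Lemma~\ref{lem:Janson} is a variant of their Proposition~1.1. The conditioning step in Proposition~\ref{prop:model} is a form of correlation rounding~\cite{RagTan12}; Kozma and Samotij~\cite{KozSam23} used a related entropy argument for lower tails. The blow-up construction in Section~\ref{sec:multipartite} is due to Morris and Saxton~\cite{MorSax16}, and the random embedding there is modelled on their balanced supersaturation theorem for complete bipartite graphs.

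\subsection*{Organisation}

We prove Theorem~\ref{thm:transference} in Section~\ref{sec:transference} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:explicit} contains the derivations of Theorems~\ref{thm:multipartite}--\ref{thm:dense}. For the standard inequalities of Chernoff, Harris, Janson, and Talagrand, we refer to~\cite{JLR}.

\section{Transference to large cuts}\label{sec:transference}

In this section, we prove Theorem~\ref{thm:transference}, whose notation we keep. The proof is by induction on the deficit. For the induction to work, we measure deficits relative to an arbitrary family of balanced cuts.

\subsection*{Notation}

For a partition $\cQ$ of $[n]$, let $\inn(\cQ)$ be the set of pairs that lie within a class. Put
\[
  \gamma\coloneqq\frac{\alpha\delta}{32r^2}\qquad\text{and}\qquad\eta\coloneqq\frac{\gamma^2}{7r^2}.
\]
A cut is \emph{balanced} if each of its parts has $(1\pm\gamma)n/r$ vertices. A graph $G\subseteq K_n$ is \emph{typical} if $|G|\le(1/2+\eta)n^2p$ and
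\begin{equation}\label{eq:typical}
  |G\cap\inn(\cQ)|\ge p|\inn(\cQ)|-\eta n^2p\qquad\text{for every partition $\cQ$ of $[n]$.}
\end{equation}
There are at most $n^n$ partitions and $np\gg\log n$. By the Chernoff bound, the probability $\zeta$ that $\bG$ is not typical is thus at most $e^{-\beta n^2p}$ for some constant $\beta\in(0,\eta)$.

Let $\fC$ be the collection of all nonempty families of balanced cuts $\Pi\succeq\cU$. For $\cC\in\fC$ and $G\subseteq K_n$, let $b_\cC(G)\coloneqq\max_{\Pi\in\cC}|G\cap\ext(\Pi)|$ and call the cuts in $\cC$ that attain this maximum \emph{$\cC$-optimal}. Two vertices are \emph{equivalent} if no $\cC$-optimal cut separates them, and $\eq_\cC(G)$ is the set of equivalent pairs. Let $\cR(\cC)$ be the family of graphs that have $r$ equivalence classes with at least $(1-\alpha)n/r$ vertices each; we call these graphs \emph{rigid}. Finally, let $\cB_d(\cC)$ be the family of graphs $G$ for which some $\Pi\in\cC$, called a \emph{witness}, satisfies
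\[
  |G\cap\ext(\Pi)|\ge b_\cC(G)-d\qquad\text{and}\qquad G\cap\ext(\Pi)\in\cE.
\]
Put $P_d\coloneqq\max_{\cC\in\fC}\Pr(\bG\in\cB_d(\cC))$, with $\max\emptyset=0$, and note that $P_{-1}=0$.

\subsection{Rigid and nonrigid graphs}

Our first lemma shows that, up to an error controlled by $P_{d-1}$, rigid graphs carry half of the probability of $\cB_d(\cC)$.

\begin{lemma}\label{lem:switching}
For all $\cC\in\fC$ and $d\ge0$,
\[
  \Pr\big(\bG\in\cB_d(\cC)\big)\le2\Pr\big(\bG\in\cB_d(\cC)\cap\cR(\cC)\big)+O(P_{d-1}+\zeta),
\]
where the implicit constant depends only on $r$, $\alpha$, and $\delta$.
\end{lemma}
\begin{proof}
Write $\cB\coloneqq\cB_d(\cC)$ and $\cR\coloneqq\cR(\cC)$, and choose a witness $\Pi_G$ for each $G\in\cB$. Let $e\in G\cap\inn(\Pi_G)$ and $G'\coloneqq G\setminus e$, so that $G'\cap\ext(\Pi_G)=G\cap\ext(\Pi_G)$. If $b_\cC(G')<b_\cC(G)$, then $G'\in\cB_{d-1}(\cC)$. Otherwise, $G'\in\cB$ and $e\in\eq_\cC(G')$, because a $\cC$-optimal cut of $G'$ separating the ends of $e$ would give $b_\cC(G)>b_\cC(G')$. Since $\Pr(\bG=G)=\frac p{1-p}\Pr(\bG=G')$, summing over all pairs $(G,e)$ yields
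\begin{equation}\label{eq:switch}
  \Ex\big[\1_{\cB}\cdot|\bG\cap\inn(\Pi_\bG)|\big]\le\frac p{1-p}\Big(\Ex\big[\1_{\cB}\cdot|\eq_\cC(\bG)\setminus\bG|\big]+n^2P_{d-1}\Big).
\end{equation}

Every equivalence class has at most $(1+\gamma)n/r$ vertices. If $G\notin\cR$, then some part of a $\cC$-optimal cut is a union of classes with fewer than $(1-\alpha)n/r$ vertices each. As $2|\eq_\cC(G)|$ is at most the sum, over all vertices, of the sizes of their classes,
\[
  \frac{|\eq_\cC(G)|}{n^2}\le\frac1{2r}+\gamma-\frac{\alpha}{4r^2}\cdot\1_{G\notin\cR}.
\]
Further, if $G\in\cB$ is typical, then~\eqref{eq:typical} gives
\[
  |G\cap\inn(\Pi_G)|\ge\Big(\frac1{2r}-2\gamma\Big)n^2p
  \quad\text{and}\quad
  \frac p{1-p}|\eq_\cC(G)\setminus G|\le p|\eq_\cC(G)|+\frac\gamma\delta n^2p.
\]
Substituting these estimates into~\eqref{eq:switch} and dividing by $n^2p$, we obtain
\[
  \Big(\frac1{2r}-2\gamma\Big)\big(\Pr(\cB)-\zeta\big)\le\Big(\frac1{2r}+\frac{2\gamma}\delta\Big)\Pr(\cB)-\frac{\alpha}{4r^2}\Pr(\cB\setminus\cR)+\frac{\zeta+P_{d-1}}\delta.
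\]
Since $4\gamma/\delta=\alpha/(8r^2)$, this implies $\Pr(\cB\setminus\cR)\le\Pr(\cB)/2+O(P_{d-1}+\zeta)$, as required.
\end{proof}

\begin{lemma}\label{lem:rigid}
For all $\cC\in\fC$ and $d\ge0$,
\[
  \Pr\big(\bG\in\cB_d(\cC)\cap\cR(\cC)\big)\le(rn)^{r+1}(P_{d-1}+\xi).
\]
\end{lemma}
\begin{proof}
A \emph{pinning} of $\cC$ is a nonempty family obtained from $\cC$ by prescribing the parts of $r+1$ vertices, not necessarily distinct. There are at most $(rn)^{r+1}$ pinnings, and they all belong to $\fC$. For a pinning $\cC'$, let $\core_{\cC'}(G)$ be the partial cut whose $i$th part is the intersection of the $i$th parts of all $\cC'$-optimal cuts. Note that $\core_{\cC'}(G)\succeq\cU$. We claim that, for every $G\in\cB_d(\cC)\cap\cR(\cC)$, some pinning $\cC'$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item\label{it:drop} $G\in\cB_{d-1}(\cC')$;
\item\label{it:core} all parts of $\core_{\cC'}(G)$ have at least $(1-\alpha)n/r$ vertices and $G\cap\ext(\core_{\cC'}(G))\in\cE$.
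\end{enumerate}

Let $\Pi$ be a witness. Pick one vertex from each of the $r$ large equivalence classes and let $\cC'$ comprise the cuts in $\cC$ that agree with $\Pi$ on these vertices. If $b_{\cC'}(G)<b_\cC(G)$, then \ref{it:drop} holds. Otherwise, all $\cC'$-optimal cuts are $\cC$-optimal, so each large class lies in one part of $\core_{\cC'}(G)$. No part of a balanced cut can hold two large classes, and hence every part of the core contains one. If $\core_{\cC'}(G)\preceq\Pi$, then \ref{it:core} holds, as $\cE$ is decreasing. If not, then $\Pi$ disagrees with all $\cC'$-optimal cuts at some single vertex. Prescribing the part of this vertex as in $\Pi$ gives a pinning that contains $\Pi$ and has a smaller maximum, so it satisfies~\ref{it:drop}. This proves the claim.

For a fixed pinning $\cC'$, the probability of~\ref{it:drop} is at most $P_{d-1}$. To bound the probability of~\ref{it:core}, fix a partial cut $\cP\succeq\cU$ with parts of size at least $(1-\alpha)n/r$. If $\core_{\cC'}(G)=\cP$, then each pair in $\ext(\cP)$ crosses all $\cC'$-optimal cuts, so adding it to $G$ does not change the set of these cuts. The event $\core_{\cC'}(\bG)=\cP$ is thus increasing in the pairs of $\ext(\cP)$. Applying Harris's inequality conditionally on $\bG\setminus\ext(\cP)$, we get
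\[
  \Pr\big(\core_{\cC'}(\bG)=\cP\text{ and }\bG\cap\ext(\cP)\in\cE\big)\le\xi\cdot\Pr\big(\core_{\cC'}(\bG)=\cP\big).
\]
Summing over $\cP$ shows that \ref{it:core} has probability at most $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transference}}

For large $n$, the two lemmas give $P_d+\xi+\zeta\le n^{r+2}(P_{d-1}+\xi+\zeta)$ for all $d\ge0$, and therefore
\[
  P_d+\zeta\le n^{(r+2)(d+1)}(\xi+\zeta).
\]
We may assume that $d\le\eta n^2p$, as otherwise the asserted bound exceeds one. Let $\Pi=(V_1,\dotsc,V_r)$ have deficit at most $d$ in a typical graph $G$. Since $b_r(G)\ge(1-1/r)|G|$, we have $|G\cap\inn(\Pi)|\le|G|/r+d$, so~\eqref{eq:typical} gives $|\inn(\Pi)|\le(\frac1{2r}+3\eta)n^2$. Hence $\sum_i(|V_i|-n/r)^2\le7\eta n^2$, and $\Pi$ is balanced. The event in the theorem thus implies that either $\bG$ is not typical or $\bG\in\cB_d(\cC)$, where $\cC$ is the family of all balanced cuts $\Pi\succeq\cU$. Its probability is at most $P_d+\zeta$. \qed

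\section{The excess of $\Gnp$}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main}. From now on, $\lambda\coloneqq\log n$, $h\coloneqq v_H$, and $\bG\sim\Gnp$, where $n^{-1/m_2(H)}\le p\le1-\delta$ for a constant $\delta\in(0,1/3]$ and $n$ is large. We may assume that $H$ has no isolated vertices, and $V(J)$ always denotes the set of nonisolated vertices of a graph $J$. Since $H$ contains a cycle, $m_2(H)>1$ and so $np\ge n^{\Omega(1)}$. We take $W_i\coloneqq[n]\times\{i\}$ and $W\coloneqq W_1\cup\dotsb\cup W_r$. We write $\Lambda_q$ for the $q$-random subgraph of a graph $\Lambda$.

\subsection*{Proof outline}

For the lower bound, we place an admissible graph at random in one part of a maximum cut. For the upper bound, suppose that $F\subseteq\bG$ is a large $H$-free graph and that $s$ of its edges lie inside the parts of its best cut. Theorem~\ref{thm:transference} implies that every small $S\subseteq F$ is \emph{cheap}: if the crossing edges are sampled afresh, they form no copy of $H$ with $S$ with probability at least $n^{-O(s)}$. An entropy argument then turns the cheap graphs that are likely to appear in $\bG$ into a deterministic graph with about $|S|/p$ edges, together with a light cover. That cover may contain single crossing edges, which are not allowed. We remove them by symmetrisation, in one way if the internal degrees of $F$ are low and in another if they are high.

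\subsection{Preliminaries}

We will use three simple facts. First, if $q\ge n^{-1/m_2(H)}$, then
\begin{equation}\label{eq:m2}
  n^{v_J-2}q^{e_J-1}\ge qn^{1/m_2(H)}\qquad\text{for all $J\subseteq H$ with $e_J\ge2$.}
\end{equation}
Second, as covers contain no single edges,
\begin{equation}\label{eq:scaling}
  \tau_{\theta q}(\Lambda)\le\theta^2\tau_q(\Lambda)\qquad\text{for all $\theta\in(0,1]$.}
\end{equation}
In particular, $\sigma_H(n,q)$ is nonincreasing in $q$, and if $\tau_q(\Gamma^+)\le zq|\Gamma|$ for some $z\ge1$, then $\Gamma$ is $(q/z)$-admissible. Third, every member $A$ of an optimal cover is a subgraph of a copy of $H$. If $\Lambda$ has at most $rn$ vertices, then $A$ lies in $O(n^{h-v_A})$ copies, and so
\begin{equation}\label{eq:count}
  \#\{\text{copies of $H$ in $\Lambda$}\}=O\left(\frac{n^h\cdot\tau_q(\Lambda)}{\min\{n^{v_J}q^{e_J}:J\subseteq H,\ e_J\ge2\}}\right).
\end{equation}

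We say that a family $\cA$ \emph{covers} a family of sets $\cH$ if every member of $\cH$ contains a member of $\cA$. We will construct covers as follows. Let $j\in\{1,2\}$, let $\cH$ be a finite family of sets with sizes between $j$ and $k$, and let $w$ be a positive function on sets. Choose a measure $\nu$ on $\cH$ of maximum total mass subject to
\begin{equation}\label{eq:packing}
  \nu\big(\{E\in\cH:E\supseteq A\}\big)\le w(A)\qquad\text{for all $A$ with $|A|\ge j$.}
\end{equation}
By maximality, the sets $A$ for which equality holds cover $\cH$. Their total $w$-weight is at most $2^k\nu(\cH)$.

\begin{lemma}\label{lem:Janson}
Let $\mathbf R$ be a random subset of a finite set that contains the elements independently, with positive probabilities, and let $w(A)\coloneqq\Pr(A\subseteq\mathbf R)$. Let $\cH$ be a family of nonempty sets of size at most $k$. If $\mathbf R$ contains no member of $\cH$ with probability at least $e^{-z}$, then $\cH$ is covered by a family of nonempty sets of total $w$-weight at most $2^{2k+1}z$.
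\end{lemma}
\begin{proof}
Take $\nu$ as above with $j=1$ and retain each $E\in\cH$ independently with probability $2^{-k}\nu(E)/w(E)\le1$. Let $\mu$ be the sum of $w(E)$ over the retained sets and let $\Delta$ be the sum of $w(E\cup E')$ over unordered pairs of distinct, intersecting retained sets. Then $\Ex\mu=2^{-k}\nu(\cH)$ and, by~\eqref{eq:packing},
\[
  \Ex\Delta\le\frac{4^{-k}}2\sum_{E}\nu(E)\sum_{E':E'\cap E\ne\emptyset}\frac{\nu(E')}{w(E\cap E')}\le2^{-k-1}\nu(\cH).
\]
Janson's inequality gives $z\ge\mu-\Delta$ for every outcome, so $z\ge2^{-k-1}\nu(\cH)$.
\end{proof}

\begin{lemma}\label{lem:averaging}
Let $\cH$ be a family of copies of $H$ and let $\bLa$ be a random graph that contains each of them with probability at least $\theta>0$. Then $\cH$ is covered by a family of graphs with at least two edges each whose $q$-weight is at most $2^{e_H}\Ex[\tau_q(\bLa)]/\theta$.
\end{lemma}
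\begin{proof}
Take $\nu$ as above with $j=2$ and $w(A)=q^{|A|}$. By~\eqref{eq:packing}, the copies contained in $\bLa$ have total $\nu$-mass at most $\tau_q(\bLa)$. Hence $\theta\nu(\cH)\le\Ex[\tau_q(\bLa)]$.
\end{proof}

We also need a rough stability theorem with a polylogarithmic saving. It follows in a standard way from two known results. The first is a container theorem, stated here for the hypergraph of copies of $H$.

\begin{thm}[{\cite[Theorem~A]{CamSam}}]\label{thm:containers}
For every $0<q\le1/(8e_H^2)$, there is a family of at most $\exp(O(qn^2\log n))$ graphs $\Lambda\subseteq K_n$, each satisfying $\tau_q(\Lambda)\le q|\Lambda|$, such that every $H$-free subgraph of $K_n$ is contained in one of them.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{BBCLMS}}]\label{thm:supersaturation}
Every graph $\Lambda\subseteq K_n$ with at most $\eps n^{r+1}$ copies of $K_{r+1}$ has a cut $\Pi$ with $|\Lambda\cap\inn(\Pi)|\le(1-1/r)n^2/2-|\Lambda|+e^{2r}r!\cdot\eps n^2$.
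\end{thm}

\begin{lemma}\label{lem:rough}
For every $a>0$, there is a $C_0$ such that, if $p\ge\lambda^{C_0}n^{-1/m_2(H)}$, then whp every $H$-free $F\subseteq\bG$ with $|F|\ge b_r(\bG)-n^2p/\lambda^{a+1}$ can be made $r$-partite by deleting at most $n^2p/\lambda^a$ edges.
\end{lemma}
\begin{proof}
Let $\eps\coloneqq\lambda^{-a-1}$ and apply Theorem~\ref{thm:containers} with $q\coloneqq\eps^2p/\lambda^2$. For large $C_0$, \eqref{eq:m2} and~\eqref{eq:count} show that the homomorphism density of $H$ in each container $\Lambda$ is at most $\lambda^{-C_0/2}$. Since $H$ is a subgraph of the $h$-blow-up of $K_{r+1}$, applying Jensen's inequality $r+1$ times shows that this density is at least the $h^{r+1}$-th power of the density of $K_{r+1}$. For large $C_0$, each container thus has at most $\eps n^{r+1}$ copies of $K_{r+1}$. Let $\Pi_\Lambda$ be the cut from Theorem~\ref{thm:supersaturation}.

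There are $\exp(o(\eps^2n^2p))$ containers. By the Chernoff bound, whp $|\bG\cap\Lambda'|\le p|\Lambda'|+\eps n^2p$ whenever $\Lambda'$ is one of the graphs $\Lambda$ or $\Lambda\cap\inn(\Pi_\Lambda)$, and also $b_r(\bG)\ge(1-1/r)n^2p/2-\eps n^2p$. A container $\Lambda\supseteq F$ then satisfies $|\Lambda|\ge(1-1/r)n^2/2-3\eps n^2$, and consequently $|F\cap\inn(\Pi_\Lambda)|=O(\eps n^2p)$.
\end{proof}

\subsection{Proof of the lower bound}

By~\eqref{eq:m2}, the expected number of copies of every nonempty $J\subseteq H$ in $\bG$ tends to infinity. The second moment method shows that whp each such $J$ has at most $2n^{v_J}p^{e_J}$ embeddings into $\bG$. By the Chernoff bound, whp every cut has a part that induces at least $n^2p/(3r^2)$ edges. Fix a graph $G$ with these properties and a maximum cut $(V_1,\dotsc,V_r)$ in which $V_1$ is such a part.

Let $C\ge6r^2$ and let $\Gamma$ be a largest $Cp$-admissible graph. By~\eqref{eq:scaling}, $\Gamma^+$ has a cover $\cA$ of $p$-weight at most $p|\Gamma|/C$ that consists of subgraphs of copies of $H$. Let $\varphi\colon[n]\to W$ be a uniformly random injection with $\varphi(V_i)\subseteq W_i$ for all $i$. Then
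\[
  \Ex|\varphi(G)\cap\Gamma^+|\ge b_r(G)+\frac{2p|\Gamma|}{3r^2},
\]
and each $A\in\cA$ lies in $\varphi(G)$ with probability at most $2n^{v_A}p^{|A|}(n-h)^{-v_A}\le3p^{|A|}$. Deleting one edge from every such $A$ makes $\varphi(G)\cap\Gamma^+$ $H$-free. Therefore,
\[
  \exc_H(G)\ge\Big(\frac2{3r^2}-\frac3C\Big)p|\Gamma|\ge\frac pC\cdot\sigma_H(n,Cp).
\]

\subsection{Cheap graphs}

We call a graph $S$ on $W$ \emph{$z$-cheap} if
\[
  \Pr\big(S\cup T_p\text{ is $H$-free}\big)\ge e^{-z}.
\]
We say that $S$ \emph{appears} in $\bG$ if the projection $W\to[n]$ maps the edges of $S$ injectively to edges of $\bG$. Given a cut $(V_1,\dotsc,V_r)$ and a graph $S\subseteq K_n$, the \emph{lift} $\hat S$ is the graph on $W$ obtained by replacing each $v\in V_i$ with $(v,i)$. Lifts of subgraphs of $\bG$ clearly appear in $\bG$.

\begin{lemma}\label{lem:cheap}
There is a constant $C_1$ such that whp the following holds for all integers $1\le s\le n^2p/\lambda^2$. Suppose that $F\subseteq\bG$ is $H$-free and that a cut $\Pi$ satisfies $|F\cap\ext(\Pi)|\ge b_r(\bG)-2s$. Then the lift of every $S\subseteq F$ with $|S|\le s$ and $v_S\le n/(4r)$ is $C_1s\lambda$-cheap.
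\end{lemma}
\begin{proof}
Let $\cU$ be the restriction of $\Pi$ to $V(S)$ and let $D\coloneqq(\bG\setminus F)\cap\ext(\Pi)$. Both $|D|$ and the deficit of $\Pi$ are at most $2s$, and $\bG\cap\ext(\Pi)$ belongs to the decreasing family
\[
  \cE\coloneqq\{G\subseteq K_n : S\cup(G\setminus D)\text{ is $H$-free}\}.
\]
For a given $s$, there are $n^{O(s)}$ possible triples $(S,\cU,D)$, and each of them determines $\hat S$. Fix a triple for which $\hat S$ is not $C_1s\lambda$-cheap.

Let $\cP\succeq\cU$ be a partial cut with parts of size at least $2n/(3r)$, and let $\theta$ be the probability that $S\cup(\bG\cap\ext(\cP))$ is $H$-free. Split $W\setminus V(\hat S)$ into $O(1)$ blocks of size at most $n/(4rh)$. Suppose that $W'$ is the union of $V(\hat S)$ and at most $h$ blocks. As $|P_i\setminus V(S)|\ge n/(4r)$ for each $i$, the projection of $V(\hat S)$ extends to an injection of $W'$ that maps each $W'\cap W_i$ into $P_i$. Thus $\hat S\cup T_p[W']$ is $H$-free with probability at least $\theta$. Every copy of $H$ lies within one of the $O(1)$ sets $W'$, so Harris's inequality gives $e^{-C_1s\lambda}>\theta^{C'}$ for a constant $C'=C'(H)$. The event $\bG\cap\ext(\cP)\in\cE$ is independent of the event $\bG\cap D=\emptyset$, and therefore
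\[
  \Pr\big(\bG\cap\ext(\cP)\in\cE\big)\le(1-p)^{-|D|}\theta\le\delta^{-2s}n^{-C_1s/C'}.
\]
We now apply Theorem~\ref{thm:transference} with $\alpha=1/3$ and $d=2s$ and sum over the triples. The assertion fails for a given $s$ with probability at most $n^{O(s)}(n^{-C_1s/C'}+e^{-\beta n^2p})$, which is less than $n^{-3}$ when $C_1$ is large.
\end{proof}

\subsection{Dense models}

The next proposition replaces a family of cheap graphs that is not too unlikely to appear in $\bG$ by a graph with independent edges that is about $1/p$ times as large.

\begin{prop}\label{prop:model}
Let $X$ and $Y\subseteq T$ be edge-disjoint graphs on $W$. Let $\ell\ge\lambda^5$, $z\ge1$, and $q\coloneqq p/(z\lambda^5)$. Suppose that $\cS$ is a family of $z\ell$-cheap subgraphs of $X$ with $\ell$ edges each, and that some member of $\cS$ appears in $\bG$ with probability at least $e^{-\ell/\lambda}$. Then there are a random $\bS\in\cS$, with marginals $x_e\coloneqq\Pr(e\in\bS)$, and graphs $X'\subseteq X$ and $Z\subseteq Y$ such that:
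\begin{enumerate}[label=(\alph*)]
\item\label{it:marginals} $x_e\le8p$ for all $e\in X'$ and $\sum_{e\in X\setminus X'}x_e=O(\ell/\lambda)$;
\item\label{it:Z} $|Z|=O(z\ell/p)$;
\item\label{it:light} if $\bGa$ contains each $e\in X'$ independently with probability $x_e/(8p)$, then
\[
  \Ex\big[\tau_q\big(\bGa\cup(Y\setminus Z)\big)\big]\le\ell.
\]
\end{enumerate}
The implicit constants depend only on $H$.
\end{prop}
\begin{proof}
Condition on the event that some member of $\cS$ appears in $\bG$, and let $\bS$ be the first such member in a fixed order. Given $\bG$, let $e_1,e_2,\dotsc$ be independent, uniformly random edges of $\bS$. This sequence is exchangeable, so the conditional entropy $g_j$ of $e_{j+1}$ given $e_1,\dotsc,e_j$ is nonincreasing in $j$. Moreover, $0\le g_j\le\log|X|\le3\lambda$. Let $m\coloneqq\lfloor\ell/\lambda^4\rfloor$. There is a $j\le\lambda^2m$ with $g_j-g_{j+m}\le3/\lambda$.

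Given an outcome of $(e_1,\dotsc,e_j)$, let $\mu$ and $\mu_m$ be the conditional laws of $e_{j+1}$ and of $(e_{j+1},\dotsc,e_{j+m})$, respectively. By the chain rule, the average over outcomes of the relative entropy $D(\mu_m\,\|\,\mu^{\otimes m})$ is $\sum_{i=0}^{m-1}(g_j-g_{j+i})\le3m/\lambda$. The outcomes with probability less than $|X|^{-j}/4$ have total probability at most $1/4$. We may thus fix an outcome with probability at least $|X|^{-j}/4$ for which
\begin{equation}\label{eq:KL}
  D(\mu_m\,\|\,\mu^{\otimes m})\le6m/\lambda\le6\ell/\lambda^5.
\end{equation}
Let $\Omega_0$ be the event that a member of $\cS$ appears and this outcome occurs. Its unconditional probability is $e^{-O(\ell/\lambda)}$. The required distribution is that of $\bS$ given $\Omega_0$; note that $\mu(e)=x_e/\ell$.

We first show that large marginals are negligible. Let $X^*\coloneqq\{e:x_e>8p\}$ and $x^*\coloneqq\sum_{e\in X^*}x_e$, so that $p|X^*|\le x^*/8$. Let $N$ be the number of edges of $\bG$ in the projection of $X^*$. On $\Omega_0$, we have $N\ge|\bS\cap X^*|$, and so Jensen's inequality gives
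\[
  e^{x^*}\le\Ex[e^N\mid\Omega_0]\le e^{2p|X^*|}/\Pr(\Omega_0)\le e^{x^*/4+O(\ell/\lambda)}.
\]
Hence $x^*=O(\ell/\lambda)$.

Next, for $R\subseteq X$, let $f(R)$ be the probability that $R\cup Y_q$ is $H$-free; this is a decreasing function of $R$. We may couple $Y_p$ to contain $\lfloor p/q\rfloor$ independent copies of $Y_q$. Thus $f(S)^{\lfloor p/q\rfloor}\ge e^{-z\ell}$, and so $\log f(S)\ge-2\ell/\lambda^5$, for every $S\in\cS$. A sequence drawn from $\mu_m$ always lies in a member of $\cS$. By Jensen's inequality and~\eqref{eq:KL},
\[
  \log\Ex_{\mu^{\otimes m}}[f]\ge\Ex_{\mu_m}[\log f]-D(\mu_m\,\|\,\mu^{\otimes m})\ge-8\ell/\lambda^5.
\]
Now draw a Poisson number of independent samples from $\mu$, with mean $m/2$. This number is at most $m$ with probability at least $1/2$. The edges of $X$ are then sampled independently, each with probability at least $w_e\coloneqq mx_e/(4\ell)$. Put $w_e\coloneqq q$ for $e\in Y$. It follows that the random graph with independent edge probabilities $w_e$ is $H$-free with probability at least $e^{-9\ell/\lambda^5}$.

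By Lemma~\ref{lem:Janson}, the copies of $H$ in $\{e\in X\cup Y:w_e>0\}$ are covered by a family $\cA$ of nonempty graphs with $\sum_{A\in\cA}\prod_{e\in A}w_e=O(\ell/\lambda^5)$. Define
\[
  X'\coloneqq\{e\in X:0<x_e\le8p,\ \{e\}\notin\cA\}\qquad\text{and}\qquad Z\coloneqq\{e\in Y:\{e\}\in\cA\}.
\]
Assertions \ref{it:marginals} and~\ref{it:Z} follow from the bounds on $x^*$ and on the weight of $\cA$. The members of $\cA$ contained in $\bGa\cup(Y\setminus Z)$ have at least two edges each and form a cover of this graph. As $qx_e/(8p)\le w_e$ for all $e\in X'$, their expected $q$-weight is $O(\ell/\lambda^5)$, which proves~\ref{it:light}.
\end{proof}

We apply the proposition to two kinds of graphs. In both cases, the main task is to restore the missing edges $Z$.

\begin{lemma}\label{lem:low}
For every constant $C_2\ge1$, whp the following holds. Suppose that $S$ is a $C_2\lambda|S|$-cheap graph on $W_1$ with maximum degree at most $np/\lambda^2$ and with $\lambda^5\le|S|\le n^2p/\lambda^2$. If $S$ appears in $\bG$, then $|S|\le45p\cdot\sigma_H(n,p/\lambda^{13})$.
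\end{lemma}
\begin{proof}
By the union bound, it suffices to prove the inequality for those values $\ell$ of $|S|$ for which some such graph appears with probability at least $n^{-3}$. Apply Proposition~\ref{prop:model} to the family of these graphs, with $X$ the complete graph on $W_1$, $Y=T$, and $z=C_2\lambda$. Then $|Z|=O(\lambda\ell/p)=o(n^2)$.

Let $U$ be the set of vertices of $W_1$ whose degree in $Z$ exceeds $n/(2e_H)$, so that $|U|=O(\lambda\ell/(np))$. By the degree assumption, the marginals of the edges meeting $U$ sum to $O(\ell/\lambda)$. Thus $|\bGa-U|$ is a sum of independent indicators with mean $(1-o(1))\ell/(8p)$. By~\ref{it:light}, we may fix an outcome with $|\bGa-U|\ge\ell/(9p)$ and $\tau_q(\bGa^+\setminus Z)\le2\ell$. Passing to a suitable half of the vertices, we find $\Gamma\subseteq\bGa-U$ with $|\Gamma|\ge\ell/(45p)$ and $v_\Gamma\le n/2$.

Let $\varphi$ be a uniformly random permutation of $W$ that preserves each $W_i$ and fixes every vertex of $V(\Gamma)$. An edge of $T$ is mapped into $Z$ with probability at most $1/(2e_H)$ if it meets $V(\Gamma)$, and with probability at most $2|Z|/n^2=o(1)$ otherwise. Every copy of $H$ in $\Gamma^+$ therefore lies in $\varphi^{-1}(\Gamma^+\setminus Z)$ with probability at least $1/2$. Lemma~\ref{lem:averaging} gives $\tau_q(\Gamma^+)=O(\ell)=O(\lambda^6q|\Gamma|)$. As $q=p/(C_2\lambda^6)$, the graph $\Gamma$ is $(p/\lambda^{13})$-admissible, by~\eqref{eq:scaling}.
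\end{proof}

Put $B\coloneqq5h^2$ and $d\coloneqq\lceil np/\lambda^3\rceil$. A \emph{star system} with set of centres $K\subseteq W_1$ is a graph obtained by joining every vertex of $K$ to exactly $d$ vertices in each of $W_1\setminus K,W_2,\dotsc,W_r$.

\begin{lemma}\label{lem:high}
Whp, the following holds for all $1\le k\le n/\lambda^{B+2}$. If a $\lambda^5|S|$-cheap star system $S$ with $k$ centres appears in $\bG$, then $kn\le2\sigma_H(n,p/\lambda^{B+21})$.
\end{lemma}
\begin{proof}
As before, we may fix a $k$ for which such a system appears with probability at least $n^{-3}$. Let $\ell\coloneqq rkd$. For some $K$, such a system with centres $K$ appears with probability at least $n^{-3-k}\ge e^{-\ell/\lambda}$. Apply Proposition~\ref{prop:model} with $X$ the complete bipartite graph between $K$ and $W\setminus K$, $Y=T-K$, and $z=\lambda^5$. Then $q=p/\lambda^{10}$ and $|Z|=O(\lambda^2kn)=O(n^2/\lambda^B)$. Note that $X\cup Y=\Gamma^+$, where $\Gamma$ is the complete bipartite graph between $K$ and $W_1\setminus K$. Since $|\Gamma|\ge kn/2$, it suffices by~\eqref{eq:scaling} to prove that
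\begin{equation}\label{eq:high-goal}
  \tau_q(\Gamma^+)=O(\lambda^{B+10}qkn).
\end{equation}

Let $y_e\coloneqq\Pr(e\in\bGa)$ for $e\in X$. Call $v\in K$ \emph{good} if, for every $i$, the average of $y_{vw}$ over $w\in W_i\setminus K$ is at least $\lambda^{-4}$. We have $\sum_{w\in W_i\setminus K}x_{vw}=d$ for all $v$ and $i$, and $v$ is good unless half of one of these sums comes from $X\setminus X'$. By~\ref{it:marginals}, all but $O(k/\lambda)$ centres are good.

If $k\ge\lambda^B$, let $\cH$ be the family of all copies of $H$ in $\Gamma^+$. Otherwise, let $\cH$ comprise only the copies in which no two vertices of $K$ have a common neighbour. The omitted copies are covered by the two-edge paths with both ends in $K$, whose $q$-weight is at most $rk^2nq^2\le r\lambda^Bqkn$.

Let $\varphi$ be a uniformly random permutation of $W$ that preserves $K$ and each $W_i$, independent of $\bGa$. For $H'\in\cH$,
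\begin{equation}\label{eq:product}
  \Pr\big(\varphi(H'\cap X)\subseteq\bGa\big)=\Ex\prod_{vw\in H'\cap X}y_{\varphi(v)\varphi(w)}.
\end{equation}
With an error of $O(1/n)$, we may treat the images of the vertices of $H'$ outside $K$ as independent. Suppose first that $k<\lambda^B$. With probability $1-o(1)$, all centres in $H'$ are mapped to good vertices. Given their images, the factors are independent, so~\eqref{eq:product} is at least $\lambda^{-4h}/2$. Suppose now that $k\ge\lambda^B$. With an error of $O(\lambda^{-B})$, we may treat the images of the centres as independent too. Extending the product to all pairs $v\in V(H')\cap K$ and $w\in V(H')\setminus K$ does not increase it. By Jensen's inequality, the expectation of the extended product is at least
\[
  \Big(\frac1k\sum_{v\in K}\ \prod_{w\in V(H')\setminus K}\Ex\,y_{v\varphi(w)}\Big)^h\ge\big(\lambda^{-4h}/2\big)^h.
\]
Finally, $\varphi(H'\cap Y)$ meets $Z$ with probability $O(|Z|/n^2)=O(\lambda^{-B})$. In both cases, $H'$ thus lies in $\varphi^{-1}(\bGa\cup(Y\setminus Z))$ with probability at least $2^{-h}\lambda^{-4h^2}-O(\lambda^{-B})\ge\lambda^{-B}$. By Lemma~\ref{lem:averaging} and~\ref{it:light}, $\cH$ is covered by graphs with at least two edges of total $q$-weight $O(\lambda^B\ell)$. As $\ell\le knp=\lambda^{10}qkn$, this proves~\eqref{eq:high-goal}.
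\end{proof}

\subsection{Proof of the upper bound}

It suffices to prove the last assertion of Theorem~\ref{thm:main}, since the case $t=0$, applied to a largest $H$-free subgraph, bounds the excess. Let $C_0\ge8$ be the constant from Lemma~\ref{lem:rough} with $a=B+5$, let $C$ be sufficiently large, and write $\sigma\coloneqq\sigma_H(n,p/L)$.

Suppose first that $p<\lambda^{C_0}n^{-1/m_2(H)}$, so that $p/L\ll n^{-1/m_2(H)}$. Let $J\subseteq H$ attain the maximum defining $m_2(H)$. The family of all copies of $J$ on $W$ has $(p/L)$-weight $o(n^2p/L)$. Hence $\sigma=\binom n2$, and the assertion is trivial. We may therefore assume that $p\ge\lambda^{C_0}n^{-1/m_2(H)}$, that $\bG$ has maximum degree at most $2np$, and that it satisfies the conclusions of Lemmas~\ref{lem:rough}, \ref{lem:cheap}, \ref{lem:low} (with a large $C_2$), and~\ref{lem:high}.

Let $F\subseteq\bG$ be $H$-free with $|F|\ge b_r(\bG)-t$. Let $\Pi=(V_1,\dotsc,V_r)$ be a maximum cut of $F$, call the edges of $F\cap\inn(\Pi)$ \emph{internal}, and let $s$ be their number. Assuming that $s>t$, we must show that $s\le Cp\sigma$. Lemma~\ref{lem:rough} gives $s\le n^2p/\lambda^{B+5}$. Moreover, $|F\cap\ext(\Pi)|\ge b_r(\bG)-2s$, so Lemma~\ref{lem:cheap} applies to $F$ and $\Pi$, with any ordering of the parts. Call a vertex \emph{heavy} if it lies in more than $np/\lambda^2$ internal edges.

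\smallskip
\noindent\emph{Case 1: $s\le\lambda^6$.}
If $H$ is not edge-critical, then the pairs of edges of any graph $\Gamma$ form a cover of $\Gamma^+$. Every $\Gamma$ with $\lceil1/q\rceil$ edges is then $q$-admissible, and so $p\sigma\ge L\ge s$.

If $H$ is edge-critical, then this case cannot occur. Indeed, the lift $\hat e$ of an internal edge is $C_1\lambda^7$-cheap. By Lemma~\ref{lem:Janson}, the graphs $H'\setminus\hat e$, where $H'$ is a copy of $H$ in $T\cup\hat e$, are covered by nonempty graphs of total $p$-weight $O(\lambda^7)$. Embed $H$ in $T\cup\hat e$ by mapping a critical edge to $\hat e$ and the other vertices at random to the appropriate parts. By~\eqref{eq:m2}, the image contains a given nonempty $A\subseteq T$ with probability $O(n^{2-v_{A\cup\hat e}})=O(p^{|A|}/\lambda^8)$, if it can contain $A$ at all. Summing over the covering graphs gives $1=O(1/\lambda)$, a contradiction.

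\smallskip
\noindent\emph{Case 2: $s>\lambda^6$ and at least half of the internal edges have no heavy end.}
We may assume that at least $s/(2r)$ of these edges lie in $V_1$. By averaging, $\Omega(s)$ of them form a graph $S$ with $v_S\le n/(4r)$. By Lemma~\ref{lem:cheap}, $\hat S$ satisfies the assumptions of Lemma~\ref{lem:low}. Therefore $s=O(|S|)=O(p\sigma)$.

\smallskip
\noindent\emph{Case 3: more than half of the internal edges have a heavy end.}
The number $k_0$ of heavy vertices satisfies
\[
  \frac s{4np}\le k_0\le\frac{2s\lambda^2}{np}\le\frac n{\lambda^{B+2}}.
\]
We may assume that $V_1$ contains at least $k_0/r$ of them. Since $\Pi$ is a maximum cut of $F$, every heavy vertex has more than $np/\lambda^2$ $F$-neighbours in each part. Let $U$ contain each vertex independently with probability $1/(8r)$. With positive probability, $|U|\le n/(6r)$, every heavy vertex has at least $d$ $F$-neighbours in each $U\cap V_i$, and the number $k$ of heavy vertices in $V_1\setminus U$ is at least $k_0/(2r)$. Joining each of these $k$ vertices to $d$ neighbours in each $U\cap V_i$, we obtain a graph $S\subseteq F$ whose lift is a star system. We have $v_S\le n/(4r)$ and
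\[
  |S|=rkd\le s\le8rknp\le8\lambda^3|S|.
\]
By Lemma~\ref{lem:cheap}, $\hat S$ is $\lambda^5|S|$-cheap. Lemma~\ref{lem:high} now gives $s\le8rknp\le16rp\sigma$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Evaluating the excess}\label{sec:explicit}

In this section, we derive Theorems~\ref{thm:multipartite}--\ref{thm:dense} from Theorem~\ref{thm:main}. For lower bounds, we put $q\coloneqq Cp$ and exhibit a large $q$-admissible graph. One construction will be used twice.

\begin{lemma}\label{lem:random-construction}
Let $\Gamma_0$ be a balanced complete bipartite graph on $W_1$, let $J\subseteq H$, and let $k\ge2$. Suppose that every copy of $H$ in $\Gamma_0^+$ contains a copy of $J$ with at least $k$ edges in $\Gamma_0$. If $x\coloneqq(n^{v_J-2}p^{e_J-1})^{-1/(k-1)}\gg n^{-2}$, then whp $\exc_H(\bG)=\Omega(xn^2p)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:m2}, $x\le1$. Form $\Gamma$ by retaining each edge of $\Gamma_0$ independently with probability $\eps x$. The copies of $J$ in $\Gamma^+$ with at least $k$ edges in $\Gamma$ form a cover of expected $q$-weight $O(n^{v_J}p^{e_J}(\eps x)^k)=O(\eps^2xn^2p)$. Whp, $|\Gamma|\ge\eps xn^2/5$. If $\eps$ is a small constant, then some outcome of this size is $q$-admissible.
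\end{proof}

For upper bounds, we let $\Gamma$ be a largest $(p/L)$-admissible graph and put $q\coloneqq p/(L\lambda)$. Then $q=o(1)$, whp $\exc_H(\bG)\le Cp|\Gamma|$, and, by~\eqref{eq:scaling},
\begin{equation}\label{eq:light}
  \tau_q(\Gamma^+)\le q|\Gamma|/\lambda.
\end{equation}
Given a random embedding $\varphi$ of $H$ into $\Gamma^+$ and a set $R\subseteq V(H)$, let $\pi(R)$ be the largest probability with which $\varphi|_R$ equals a given map. We call $\varphi$ \emph{spread} if
\[
  \pi(V(J))=O\big(q^{e_J-1}/|\Gamma|\big)\qquad\text{for all $J\subseteq H$ with $e_J\ge2$.}
\]
By~\eqref{eq:light}, the image of a spread embedding would contain a member of an optimal cover with probability $O(1/\lambda)$. Hence \emph{no spread embedding exists}.

\subsection{Proof of Theorem~\ref{thm:multipartite}}\label{sec:multipartite}

We start with the lower bounds. If $\Gamma$ is bipartite, then $\Gamma^+$ is $(r+1)$-partite, so the $r+1$ classes of any copy of $H$ lie in distinct parts. Such a copy thus meets $\Gamma$ in $K_{a_i,a_j}$ for some $i<j$.

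Let $\bt$ attain the maximum defining $\rho(n,p)$. Swapping an entry of $\bt$ with a smaller, later entry preserves the constraints $t_k\le a_k$. By at most two such swaps, we can make the $j$th entry at least $t_1$ and the $i$th entry at least $t_0$. Lemma~\ref{lem:random-construction} therefore applies with $J=K_{t_0,\dotsc,t_r}$ and $k=t_0t_1$; note that $\rho(n,p)\ge1/(np)$. This gives the first lower bound.

For the second, let $k\coloneqq\lceil1/q\rceil$ and let $\Gamma$ be the $k$-blow-up of a largest bipartite $K_{a_0,a_1}$-free graph on $\lfloor n/k\rfloor$ vertices. Under the assumption on $\ex(n,K_{a_0,a_1})$, we have $|\Gamma|=\Omega(n^2(np)^{-1/a_0})$. Every copy of $K_{a_0,a_1}$ in $\Gamma$ uses two clones of one vertex, and so contains a two-edge path whose ends are clones. There are $(k-1)|\Gamma|$ such paths, and hence $\Gamma$ is $q$-admissible.

We turn to the upper bound. Write $|\Gamma|=xn^2$. Since $\rho(n,q)=\tO(\rho(n,p))$, it suffices to construct a spread embedding under the assumption that $x\ge\max\{\rho(n,q),(nq)^{-1/a_0}\}$. We first show that
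\begin{equation}\label{eq:f}
  f(\bt)\coloneqq n^{v(\bt)-2}q^{e(\bt)-1}x^{t_0-1+a_0(t_1-1)}\ge1
\end{equation}
whenever $0\le t_i\le a_i$ for all $i$ and $t_0,t_1\ge1$. If $t_0=a_0$ and $a_0t_1\ge2$, then this follows from $x\ge\rho(n,q)$. In general, let $u\coloneqq t_1+\dotsb+t_r$. Increasing $t_0$ by one multiplies $f$ by $nq^ux$, so $f$ is monotone in $t_0$.
\begin{itemize}
\item Suppose that $nq^u\ge1$. Adding the vertices of the classes $2,\dotsc,r$ one at a time, we see that $f(1,t_1,\dotsc,t_r)\ge f(1,t_1,0,\dotsc,0)=(nqx^{a_0})^{t_1-1}\ge1$. Thus~\eqref{eq:f} holds at both ends of the range of $t_0$.
\item Suppose that $nq^u<1$. Then $f$ decreases with $t_0$, which proves~\eqref{eq:f} unless $a_0=t_1=1$. In that case, $f(\bt)\ge nq^ux\cdot f(\bt)=f(1,2,t_2,\dotsc,t_r)\ge1$.
\end{itemize}

Now choose $\Gamma'\subseteq\Gamma$ with at least $|\Gamma|/2$ edges and minimum degree at least $xn/2$. Pick a vertex $w_1$ with probability proportional to its degree in $\Gamma'$, and let $\bu=(u_1,\dotsc,u_{a_0})$ consist of independent, uniformly random $\Gamma'$-neighbours of $w_1$. Given $\bu$, let $w_2,\dotsc,w_{a_1}$ be conditionally independent copies of $w_1$. Map the first two classes of $H$ to the vertices $u_i$ and $w_j$, and for each $i\ge2$ map the $i$th class to independent, uniformly random vertices of $W_i$.

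With probability at least $1/2$, the tuple $\bu$ takes a value whose probability is at least $n^{-a_0}/2$. For such values and every vertex $w$,
\[
  \Pr(w_1=w\mid\bu)\le\frac{2n^{a_0}}{|\Gamma|\cdot(xn/2)^{a_0-1}}=O\Big(\frac1{x^{a_0}n}\Big).
\]
Since $xn\ge x^{a_0}n\ge1/q\to\infty$, with probability at least $1/3$ the tuple $\bu$ takes such a value and our map is injective. Conditioning on this event gives a random embedding. If $R$ has $t_i$ vertices in the $i$th class, where $t_0,t_1\ge1$, then, by the exchangeability of the vertices $w_j$ and by~\eqref{eq:f},
\begin{equation}\label{eq:pi}
  \pi(R)=O\left(\frac{(xn)^{1-t_0}(x^{a_0}n)^{1-t_1}}{|\Gamma|\cdot n^{t_2+\dotsb+t_r}}\right)=O\left(\frac{q^{e(\bt)-1}}{|\Gamma|f(\bt)}\right)=O\left(\frac{q^{e(\bt)-1}}{|\Gamma|}\right).
\end{equation}
Suppose that $R$ spans an edge but misses one or both of the first two classes. Add one vertex from each of these missed classes and sum over its $n$ possible images. The resulting bound on $\pi(R)$ is that of~\eqref{eq:pi} for a tuple obtained from $\bt$ by moving, for each missed class, one vertex into it from the classes $2,\dotsc,r$. Such moves do not decrease $e(\bt)$. The embedding is therefore spread, and the theorem follows. \qed

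\smallskip
To deduce~\eqref{eq:octahedron}, note that the terms defining $\rho(n,p)$ are monotone in $t_2$. For the octahedron, it is thus enough to compare $(np)^{-1}$, $(n^3p^7)^{-1}$, $(n^2p^3)^{-1/3}$, and $(n^4p^{11})^{-1/3}$. The first is at most $(np)^{-1/2}$ and the second is at most the fourth. The third is at most the fourth if $p\le n^{-1/4}$, and at most $(np)^{-1/2}$ if $p\ge n^{-1/3}$.

\subsection{Proof of Theorem~\ref{thm:threshold}}

Here and below, we use two properties of the decomposition family. First, every copy of $H$ in $\Gamma^+$ meets $\Gamma$ in a member of $\cM$. Second, for each $M\in\cM$, the vertices of $H-V(M)$ can be assigned to the parts $W_1,\dotsc,W_r$ so that every embedding of $M$ into $\Gamma$ extends to an embedding of $H$ into $\Gamma^+$ by any choice of distinct, unused images in the assigned parts. Choosing these images uniformly gives the \emph{random extension}.

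As $H$ is not edge-critical, $\kappa\ge2$. The lower bound is Lemma~\ref{lem:random-construction} with $J=H$ and $k=\kappa$. For the upper bound, write $|\Gamma|=xn^2$. Extending the copies of the Sidorenko member of $\cM$, we find $\Omega(x^\kappa n^h)-O(n^{h-1})$ copies of $H$ in $\Gamma^+$. Since $H$ is strictly $2$-balanced and $c$ is small, the minimum in~\eqref{eq:count} is attained by $J=H$. By~\eqref{eq:light},
\[
  x^\kappa=O\left(\frac{x}{n^{h-2}q^{e_H-1}}+\frac1n\right).
\]
Hence $x=O\big((n^{h-2}q^{e_H-1})^{-1/(\kappa-1)}+n^{-1/\kappa}\big)$, and the second term is negligible when $c$ is small. \qed

\subsection{Proof of Theorem~\ref{thm:dense}}

We take $c$ so small that every fixed power of $1/q$ that occurs below is $o(n)$.

\subsubsection*{Lower bounds}
If no member of $\cM$ is a forest, then graphs of large girth show that $\ex(n,\cM)\ge n^{1+\eps}$ for some $\eps>0$. Thus $\Ex[\ex(\bG,\cM)]\ge pn^{1+\eps}\gg n$. For a fixed set $U$ of $\lceil n/r\rceil$ vertices, the mean of $\ex(\bG[U],\cM)$ is $\Omega(\Ex[\ex(\bG,\cM)])$, by averaging. This variable is $1$-Lipschitz, and a value of at least $k$ is certified by $k$ edges. By Talagrand's inequality and a union bound, whp it is at least half of its mean for all $U$. Adding an $\cM$-free graph inside the largest part of a maximum cut proves the lower bound in~\ref{it:cyclic}.

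In~\ref{it:scattered}, the excess is a positive integer because $\sigma_H(n,q)\ge1$. If $H$ is not vertex-critical, then $\Gamma^+$ is $H$-free when $\Gamma$ is a star, so $\sigma_H(n,q)\ge n-1$.

In~\ref{it:linear}, we need a $q$-admissible graph with $\Omega(n/q)$ edges. If no member of $\cM$ is a matching, let $\Gamma$ be a union of as many disjoint cliques of order $\lceil1/q\rceil+1$ as possible. Its two-edge paths form a cover of $\Gamma^+$, and there are at most $|\Gamma|/q$ of them. If $H$ has no scattered deletion set, let $\Gamma$ be the complete bipartite graph between a set $K$ of $k\coloneqq\lceil1/(rq)\rceil$ vertices and $W_1\setminus K$. The vertices of a copy of $H$ that lie in $K$ form an independent deletion set, so two of them have a common neighbour in the copy. The two-edge paths with both ends in $K$ thus form a cover, of $q$-weight at most $\binom k2rnq^2\le qkn/2\le q|\Gamma|$.

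\subsubsection*{The upper bound in \ref{it:cyclic}}
Let $\cA$ be an optimal cover of $\Gamma^+$ and put $Q\coloneqq q^{-e_H}\ge\lambda$, so that $|\cA|\le Q|\Gamma|$. Let $K$ be the set of vertices of $W_1$ that lie in at least $n/\lambda$ members of $\cA$. Then $|K|\le hQ^2|\Gamma|/n$.

Every copy of a graph $M\in\cM$ in $\Gamma-K$ contains a member of $\cA$. Indeed, otherwise its random extension would contain a given $A\in\cA$ with probability $O(1/n)$, and with probability $O(n^{-3})$ if $A$ is vertex-disjoint from the copy. These probabilities would sum to $O(1/\lambda+Q/n)<1$. Consequently, if $|\Gamma-K|\ge|\Gamma|/2$, then~\eqref{eq:light} and the deletion method give $\Ex[\ex(\bG,\cM)]\ge\Ex[\ex(G_{n,q},\cM)]\ge q|\Gamma|/3$, as required.

Otherwise, $|\Gamma|\le2|K|n$, and at least a proportion $\theta\coloneqq1/(2hQ^2)$ of the pairs in $K\times W_1$ are edges of $\Gamma$. Map the vertices in the $r+1$ colour classes of $H$ independently and uniformly to $K,W_1,\dotsc,W_r$, respectively. By Jensen's inequality, this map is a homomorphism into $\Gamma^+$ with probability at least $\theta^{h^2}$. It fails to be injective with probability $O(1/|K|)$. It is an embedding whose image contains a given $A\in\cA$ with probability $O(1/(|K|^2n))$, since the preimage of $A$ has at least three vertices, not all in one class. Hence $\theta^{h^2}=O(Q/|K|)$. It follows that $|\Gamma|\le nQ^{O(1)}\le\ex(n,\cM)$ when $c$ is small, and so $p|\Gamma|\le\Ex[\ex(\bG,\cM)]$.

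\subsubsection*{The upper bounds in \ref{it:scattered} and \ref{it:linear}}
We claim that the random extension of a random embedding of $M\in\cM$ into $\Gamma$ is spread, provided that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{it:S1} $\pi(V(J))=O(q^{e_J-1}/|\Gamma|)$ for every nonempty $J\subseteq M$;
\item\label{it:S2} $\pi(R)=O(nq^{|R|-1}/|\Gamma|)$ for every $R\subseteq V(M)$ with $|R|\ge2$ whose vertices have a common neighbour in $H$.
\end{enumerate}
Note that \ref{it:S1}, applied to single edges, gives $\pi(\{v\})=O(n/|\Gamma|)$ for $v\in V(M)$; for other vertices $v$, this bound is trivial. Let $J\subseteq H$ have at least two edges. If $V(J)\subseteq V(M)$, then $J\subseteq M$ and we use~\ref{it:S1}. If $J$ is a star whose centre is its only vertex outside $V(M)$, we use~\ref{it:S2}. In the remaining cases, either $J$ has an edge of $M$ and a vertex outside $V(M)$, or it has two vertices outside $V(M)$ and a third vertex. Then $\pi(V(J))=O(1/(n|\Gamma|))$, which suffices. This proves the claim.

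We consider three random maps. Each is injective with probability at least $1/2$, and we condition on this event. Below, $C'$ is a large constant.

First, suppose that $M\in\cM$ is a forest and $|\Gamma|\ge2n/q$. Pass to a subgraph of $\Gamma$ with at least half of the edges and minimum degree at least $1/q$. Map a root of each component of $M$ independently to a vertex chosen with probability proportional to its degree, and map each child to a uniformly random neighbour of the image of its parent. The law of this map does not depend on the choice of roots. We may therefore expose any edge or vertex first, after which each further vertex takes a given value with conditional probability at most $q$. This gives \ref{it:S1} and~\ref{it:S2}, and the map is injective with probability $1-O(q)$. As no spread embedding exists, $|\Gamma|<2n/q$. This proves~\ref{it:linear}.

For~\ref{it:scattered}, let $K$ be the set of vertices whose degree in $\Gamma$ exceeds $1/q$. Suppose that $|\Gamma-K|\ge|\Gamma|/2$ and $|\Gamma|\ge C'/q$. Map the edges of a matching $M\in\cM$ to independent, uniformly random oriented edges of $\Gamma-K$. Collisions have probability $O(1/(q|\Gamma|))$. Condition \ref{it:S1} holds as $|\Gamma|\ge1/q$, and \ref{it:S2} holds as $\pi(\{v\})=O(1/(q|\Gamma|))$ for each $v\in V(M)$. Hence $|\Gamma-K|\ge|\Gamma|/2$ implies that $|\Gamma|<C'/q$.

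Finally, suppose that more than half of the edges of $\Gamma$ meet $K$. Let $I$ be a smallest scattered deletion set. Together with one class of a proper $r$-colouring of $H-I$, it induces a star forest $M\in\cM$ with centres in $I$. Map the centres independently to vertices of $K$, with probabilities proportional to their degrees, and map each leaf to a uniformly random neighbour of the image of its centre. Each edge takes a given value with probability at most $2/|\Gamma|$, and each leaf takes a given value with probability at most $q$ conditionally on all other vertices. This gives~\ref{it:S1}. It also gives~\ref{it:S2}, since a set with a common neighbour contains at most one vertex of $I$. The map is injective with probability at least $1/2$ if $|I|=1$ or $|\Gamma|\ge C'n$. This case is thus impossible when $H$ is vertex-critical, and otherwise it forces $|\Gamma|<C'n$.

We conclude that $|\Gamma|=O(1/q)$ if $H$ is vertex-critical and $|\Gamma|=O(n)$ if it is not. This proves~\ref{it:scattered}. \qed

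\end{document}
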